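# Robust and extensive hyperchaos in a chain of identical pendulums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperchaos in a chain of $N$ identical damped pendulums with constant torque and nearest-neighbour sine coupling has been known from computations, with up to four positive Lyapunov exponents at $N=7$. We prove that hyperchaos exists in this chain and that it is extensive. For an open set of values of the damping and the torque, every sufficiently weak coupling and every sufficiently large $N$, there is an attracting set on which each orbit has a number of positive Lyapunov exponents proportional to $N$. The entropy generated by almost every attracted orbit is also proportional to $N$. The admissible parameters do not depend on $N$, and neither does the mismatch of the elements that the regime tolerates. The regime consists of groups of four rotating pendulums that interact through nearly resting ones.

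> A positive Lyapunov exponent found in a simulation may belong to a long transient, or may vanish in a narrow periodic window. We construct regimes of a pendulum chain for which neither can happen. Resting pendulums filter the signal sent by a rotating one, and the filter can be tuned to pass two harmonics. Four rotating pendulums coupled through such filters have a Lorenz attractor. A long chain holds many of these groups, and their instabilities add up.

## I. Introduction

Chains of pendulums with constant torque model Josephson arrays and systems of phase-locked loops. Munyaev, Khorkin, Bolotov, Smirnov and Osipov [1], continuing [2,3], related chaos in such a chain to the overlap of the instability intervals of the in-phase rotation. Their evidence for chaos is numerical. At damping $0.9$ and torque $0.97$ they found it for couplings between about $0.01$ and $1$, with up to four positive exponents for seven elements. Recent results on hyperchaos in coupled junctions are also numerical [4].

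The analytical results for related systems that we know of are of two kinds.

(i) Horseshoes have been found in periodically forced pendulums and coupled junctions [5,6], and space-time chaos in Ginzburg–Landau equations [7]. These are statements about invariant sets, which typical orbits need not approach.

(ii) Lorenz attractors have been obtained for four globally coupled phase oscillators with a suitably chosen coupling function [8], through the Shimizu–Morioka normal form [9,10]. It is also noted in [8] that weakly interacting copies of such attractors remain chaotic. In the pendulum chain, however, there is no function to choose. The coupling is local and sinusoidal, and there are only three parameters.

We prove that the chain of [1] itself has robustly hyperchaotic attracting sets, with bounds linear in $N$. We borrow the normal-form route from [8,9], and we use the computer-assisted theorem of [10] as a published result. Localized oscillations in weakly coupled dissipative networks go back to [11]. Interaction across unexcited sites was computed for Hamiltonian lattices in [12], and our expansion follows the parametrisation method of [13]. The new steps are the tuning of this interaction, a Lorenz attractor in an open chain of four phase oscillators, and estimates uniform in $N$.

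Section II gives the model and the theorem. Section III derives the interaction of distant rotating elements, and Section IV shows how to tune it. Section V establishes chaos in one group of four. Section VI passes to the whole chain.

## II. Model

The chain with free ends is

$$
\ddot\varphi_n+\lambda\dot\varphi_n+\sin\varphi_n=\gamma+K\sum_{\substack{m=n\pm1\\ 1\le m\le N}}\sin(\varphi_m-\varphi_n),\qquad n=1,\dots,N. \tag{1}
$$

We take $\lambda>0$ and $0<\gamma<1$ in the bistable region, where a single pendulum has two stable states:

- the equilibrium $\varphi_*=\arcsin\gamma$, for which we put $\nu^2=\cos\varphi_*$;
- a rotation $\varphi=\psi(\omega t)$, with $\psi(\theta+2\pi)=\psi(\theta)+2\pi$.

Let $\Phi_t$ be the flow of (1), and let $s_1\ge s_2\ge\dots$ denote singular values. The Lyapunov exponents of an orbit are

$$
\Lambda_j=\liminf_{t\to\infty}t^{-1}\ln s_j(D\Phi_t).
$$

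A *limit measure* of an orbit is a weak limit point of its time averages. An *attracting set* is a compact invariant set that uniformly attracts a neighbourhood.

Fix an integer $L\ge1$. A *quartet* is a set of four sites with consecutive distances $L+1$. A *layout* is a family of $M\ge1$ quartets in $[L+2,\,N-L-1]$ such that the intervals they span are at distance at least $L+2$ from each other.

**Theorem.** *There is a nonempty open set $\mathcal P$ of pairs $(\lambda,\gamma)$, accumulating at $(0,0)$, with the following property. For each pair in $\mathcal P$ there are an integer $L$ and constants $K_0,c,T>0$ such that, for all $0<K<K_0$, all $N$ and every layout of $M$ quartets, system (1) has an attracting set $\mathcal A$. On $\mathcal A$ the pendulums of the layout rotate, and the others stay within $O(K)$ of $\varphi_*$. Moreover:*

*(i) every orbit attracted to $\mathcal A$ has $\Lambda_j\ge K^{L+1}/(6T)$ for all $j\le\lceil cM\rceil$;*

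*(ii) for Lebesgue almost every attracted orbit, each limit measure has entropy at least $MK^{L+1}/T$ per unit time;*

*(iii) these statements remain true if the damping and torque of each pendulum and the coupling of each bond are changed independently by at most $K^{L+2}$.*

For $N\ge5L+6$ there is a layout with

$$
M=\Big\lfloor\frac{N-L-1}{4L+5}\Big\rfloor\ge\frac{N}{9L+10}.
$$

The number of positive exponents is therefore of order $N$, which is the largest order possible. Keeping any subfamily with at least half of these quartets gives at least $2^{M-1}$ disjoint attracting sets, each of them extensively hyperchaotic.

## III. Rotating elements and their interaction

In this section we reduce (1) to equations for the phases of the rotating elements, which we call rotators.

The nontrivial Floquet exponent of the rotation equals the divergence $-\lambda$. Near the cycle there are smooth coordinates $(\theta,y)$ in which a free pendulum obeys $\dot\theta=\omega$, $\dot y=-\lambda y$ [14]. Let $Z(\theta)$ be the value of $\partial\theta/\partial\dot\varphi$ on the cycle. Put

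$$
S(\theta)=\sin(\psi(\theta)-\varphi_*),\qquad G(\theta)=Z(\theta)\cos(\psi(\theta)-\varphi_*),
$$

and denote the Fourier coefficients of these functions by $S_l$ and $G_l$. Define

$$
H_L(u)=\sum_{l\in\mathbb Z}S_l\overline{G_l}\,\chi_l^{\,L}e^{ilu},\qquad
\chi_l=\frac1{\nu^2-l^2\omega^2+i\lambda l\omega}. \tag{2}
$$

We shall meet the open chain of four phase oscillators

$$
\dot\theta_j=\sum_{\substack{i=j\pm1\\1\le i\le4}}H(\theta_i-\theta_j),\qquad j=1,\dots,4. \tag{3}
$$

At a resting site put $y_n=(\varphi_n-\varphi_*,\dot\varphi_n)$. Then (1) takes the form

$$
\dot\theta=\omega\mathbf 1+Ka(\theta,y),\qquad \dot y=Ay+g(y)+Kb(\theta,y), \tag{4}
$$

where $\mathbf 1=(1,\dots,1)$. The matrix $A$ and the function $g=O(|y|^2)$ act site by site, while $a$ and $b$ involve nearest neighbours. Choose a norm at each site such that $\|e^{At}\|\le e^{-d_0t}$ with $d_0>0$. *All norms for the chain are maxima over sites.* Constants in $O(\cdot)$ may depend on $\lambda,\gamma,L$, but not on $N$ or on the layout.

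**Lemma 1.** *Let $\varepsilon=K^{L+1}$. For small $K$ there is a change of variables $\theta=\vartheta+U(\vartheta)$, $y=Y(\vartheta)+\varepsilon\eta$, with $U,Y=O(K)$, after which*

$$
\dot\vartheta=\Omega\mathbf 1+\varepsilon\,[h(\vartheta)+O(K)],\qquad \dot\eta=A\eta+O(K) \tag{5}
$$

*for $|\eta|\le1$. The remainders are $O(K)$ in the $C^1$ norm, $\Omega$ is a constant, and $h$ is the direct product of $M$ copies of (3) with $H=H_L$. The same holds for the perturbed chains in part (iii) of the theorem.*

*Proof. Expansion.* We seek $U,Y,V$ as polynomials in $K$ of degree $L+1$ without constant terms, such that modulo $K^{L+2}$

$$
\begin{aligned}
(I+DU)(\omega\mathbf 1+V)&=\omega\mathbf 1+Ka(\vartheta+U,Y),\\
DY\,(\omega\mathbf 1+V)&=AY+g(Y)+Kb(\vartheta+U,Y).
\end{aligned} \tag{6}
$$

With $\partial=\sum_j\partial/\partial\vartheta_j$, the equations of order $m$ are

$$
\omega\partial U^{(m)}+V^{(m)}=a^{(m)},\qquad(\omega\partial-A)Y^{(m)}=b^{(m)},
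$$

where the right-hand sides are determined by lower orders. Let $V^{(m)}$ be the mean of $a^{(m)}$ over the circle $s\mapsto\vartheta+s\mathbf 1$. Let $U^{(m)}$ be the solution with zero mean on these circles, and let

$$
Y^{(m)}=\int_0^\infty e^{At}\,b^{(m)}(\vartheta-\omega t\mathbf 1)\,dt .
$$

This construction applies to any pattern of rotating and resting sites.

*Locality.* A coefficient of order $m$ at site $n$ depends only on the types of the sites within distance $m$ of $n$ (rotating, resting or absent) and on the phases of the rotators among them. This follows by induction. A coupling term reaches one site farther but carries a factor $K$. A product $(\partial Y_n^{(m')}/\partial\vartheta_r)V_r^{(m'')}$ vanishes unless $|r-n|\le m'$, so it reaches at most distance $m'+m''$. The same is true with $U$ in place of $Y$.

For a rotator $j$ of the layout and $m\le L$, the function $V_j^{(m)}$ thus depends on $\vartheta_j$ alone. It is invariant under shifts along $\mathbf 1$, so it is a constant, the same for all $j$.

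*Order $L+1$.* Let $i$ be a rotator at distance $L+1$ from $j$. Compare the given pattern with the one in which site $i$ rests. Let $n_d$ be the site at distance $d$ from $i$ in the direction of $j$. By locality, the coefficients of order less than $d$ at $n_d$ agree in the two patterns.

In the equation of order $d$ at $n_d$, only the coupling to $n_{d-1}$ changes. Indeed, a product of the above type with $m'+m''=d$ could change only if its rotator $r$ satisfied $|r-n_d|\le m'$ and $|r-i|\le m''$. Such a rotator would lie strictly between $i$ and $n_d$, and there is none.

Let $\Delta_d$ be the change in the coefficient of $K^d$ in $\varphi_{n_d}$. We obtain

$$
(\omega^2\partial^2+\lambda\omega\partial+\nu^2)\Delta_d=\Delta_{d-1}\quad(1\le d\le L),\qquad \Delta_0:=S(\vartheta_i).
$$

Hence $\Delta_L=\sum_lS_l\chi_l^Le^{il\vartheta_i}$. The change in $a_j^{(L+1)}$ is $G(\vartheta_j)\Delta_L$, and its mean is $H_L(\vartheta_i-\vartheta_j)$.

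Removing the neighbours of $j$ one at a time leaves the constant that belongs to an isolated rotator. Other quartets and the ends of the chain are too distant to contribute. Therefore $\omega\mathbf 1+V=\Omega\mathbf 1+\varepsilon h$.

*Remainders.* By locality, only finitely many different coefficient functions occur, each with a bounded number of arguments. Uniformly in $N$, then, $U$ and $Y$ are $O(K)$ in $C^2$, and the residuals in (6) are $O(\varepsilon K)$ in $C^1$. In particular $\vartheta\mapsto\vartheta+U$ is a diffeomorphism, and $(I+DU)^{-1}$ is bounded in $C^1$. Subtracting (6) from (4) gives

$$
\begin{aligned}
(I+DU)(\dot\vartheta-\omega\mathbf 1-V)&=O(\varepsilon K),\\
\varepsilon\dot\eta&=\varepsilon A\eta+g(Y+\varepsilon\eta)-g(Y)+O(\varepsilon K).
\end{aligned}
$$

Since $Dg(0)=0$, the difference of the $g$ terms is also $O(\varepsilon K)$ in $C^1$. This proves (5). The perturbations in (iii) add to (4) a field that is $O(\varepsilon K)$ in $C^1$, and the remainders absorb it. ∎

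## IV. Competition of two harmonics

For large $L$, the sum (2) is dominated by the harmonics with the largest $|\chi_l|$. We now make two of them tie and control their amplitudes and phases.

**Lemma 2.** *Let $k\ge1$ and*

$$
H_*(u)=\operatorname{Re}\big(\hat H_ke^{iku}+\hat H_{k+1}e^{i(k+1)u}\big),\qquad \hat H_k\hat H_{k+1}\ne0 .
$$

*For every $\delta>0$ there are arbitrarily small $\lambda,\gamma$ in the bistable region, an integer $L$ and a number $C>0$ such that $\|CH_L-H_*\|_{C^1}<\delta$. This inequality persists for nearby $(\lambda,\gamma)$.*

*Proof. The family of rotations.* Put $\gamma=\lambda\Gamma$. The energy $E=\dot\varphi^2/2-\cos\varphi$ satisfies $dE/d\varphi=\lambda(\Gamma-\dot\varphi)$. A rotation of frequency $\omega$ is determined by

$$
\int_0^{2\pi}(\Gamma-\dot\varphi)\,d\varphi=0,\qquad\int_0^{2\pi}\frac{d\varphi}{\dot\varphi}=\frac{2\pi}\omega .
$$

At $\lambda=0$ the period decreases from $\infty$ to $0$ on $E>1$, with nonzero derivative. The second equation then fixes $E$, and the first fixes $\Gamma>0$. By the implicit function theorem, $\psi$ and $\Gamma$ are smooth functions of $(\lambda,\omega)$ near $(0,\omega_0)$, where we choose

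$$
\omega_0^2=\frac2{k^2+(k+1)^2}.
$$

In particular $\nu^2=1+O(\lambda^2)$ and $\partial_\omega\nu^2=O(\lambda^2)$.

*The amplitudes do not vanish.* At $(0,\omega_0)$ the rotation is twice a Jacobi amplitude function:

$$
\psi_0(\theta)=\theta+\sum_{l\ge1}\frac{4q^l}{l(1+q^{2l})}\sin l\theta,\qquad0<q<1 .
$$

So $S\to\sin\psi_0=-\omega_0^2\psi_0''$ as $(\lambda,\omega)\to(0,\omega_0)$, and this limit contains every harmonic $l\ne0$.

The function $Z$ is a nonzero periodic solution of the adjoint equation

$$
\omega^2Z''-\lambda\omega Z'+Z\cos\psi=0 .
$$

After normalization, any limit of $Z$ is a nonzero periodic solution of $\omega_0^2Z''+Z\cos\psi_0=0$. It is a multiple of $\psi_0'$, because the second solution, obtained by varying $E$, grows linearly. Any limit of the normalized $G$ is therefore a nonzero multiple of $(\sin\psi_0)'$. It follows that $S_lG_l\ne0$ for $l=k,k+1$ and small $\lambda>0$.

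*The tie.* The quantity

$$
|\chi_l|^{-2}=(\nu^2-l^2\omega^2)^2+\lambda^2l^2\omega^2
$$

is a convex quadratic function of $l^2$. Its vertex lies midway between $k^2$ and $(k+1)^2$ when

$$
\omega^2[k^2+(k+1)^2]=2\nu^2-\lambda^2 . \tag{7}
$$

Equation (7) defines a smooth curve $\omega=\omega_1(\lambda)$ starting at $\omega_0$. On this curve $|\chi_k|=|\chi_{k+1}|=:\rho$, and $|\chi_l|<\rho$ for every other $l\ge0$. For small $\lambda$ we also have

$$
\partial_\omega\ln|\chi_{k+1}/\chi_k|\ne0, \tag{8}
$$

because $|\chi_{k+1}|^{-2}-|\chi_k|^{-2}$ is $(2k+1)\omega^2$ times the difference of the two sides of (7).

Put $x=\lambda\omega\rho$, which takes all small positive values along the curve. Then

$$
\arg\chi_k=-\arcsin kx,\qquad\arg\chi_{k+1}=-\pi+\arcsin(k+1)x .
$$

The analytic functions $1$, $\arcsin kx$ and $\arcsin(k+1)x$ are linearly independent, as their Taylor coefficients of orders $0,1,3$ show. Thus, for all but countably many small $x$, the two arguments and $\pi$ are rationally independent. Fix such a point $(\lambda,\omega_1)$, with $\lambda$ as small as desired.

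*Tuning.* Keep $\lambda$ fixed and put $\omega=\omega_1+\xi/L$. As $L\to\infty$, the other harmonics in (2) become exponentially small relative to $\rho^L$. In $C^1$,

$$
\rho^{-L}H_L(u)=\operatorname{Re}\sum_{l=k,k+1}B_l\,e^{iL\arg\chi_l}e^{ilu}+o(1),\qquad B_l=2S_l\overline{G_l}\,e^{\xi\,\partial_\omega\ln\chi_l},
$$

where the coefficients on the right are evaluated at $\omega_1$.

By (8), we can choose $\xi$ so that $|B_{k+1}/B_k|=|\hat H_{k+1}/\hat H_k|$. By Kronecker's theorem, there is a sequence $L\to\infty$ along which the phases of the two coefficients tend to $\arg\hat H_k$ and $\arg\hat H_{k+1}$. Along this sequence, $\rho^{-L}H_L$ tends to a positive multiple of $H_*$. Finally, for fixed $L$ the function $H_L$ depends continuously on $(\lambda,\gamma)$. ∎

## V. The appearance of chaos in a quartet

We use the following result of Capiński, Turaev and Zgliczyński [10]. For an open set of parameters adjoining the point $(\alpha,\beta)\approx(0.606,1.045)$, the Shimizu–Morioka system

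$$
\ddot X+\beta\dot X=(1-W)X,\qquad\dot W=-\alpha W+X^2 \tag{9}
$$

has a Lorenz attractor in an absorbing domain where the flow is *pseudohyperbolic*. Thus, over the maximal invariant set $\mathcal L$ of this domain, there is a continuous invariant splitting $E^{cu}\oplus E^{ss}$, of dimensions 2 and 1. The bundle $E^{ss}$ is exponentially contracted and is dominated by $E^{cu}$, and areas in $E^{cu}$ grow exponentially. The splitting persists continuously under $C^1$-small perturbations [10,15]. We fix such parameters, with $\beta>\alpha>0$.

Different quartets will be at different points of $\mathcal L$ at the same moment. Pointwise domination is therefore insufficient, and we need a common gap between the rates.

The divergence of (9) is $-(\alpha+\beta)$, and areas in $E^{cu}$ grow. So the time-$t$ derivative on $E^{ss}$ is $O(e^{-(\alpha+\beta)t})$. On the other hand, for each ergodic measure on $\mathcal L$, both exponents in $E^{cu}$ are at least $-\alpha$:

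- For a measure not concentrated at an equilibrium, one of them is zero and their sum is positive.
- At the origin the eigenvalues are $s>0$, $-\alpha$ and $-\beta-s$. The last is the smallest and belongs to $E^{ss}$.
- At the other two equilibria the characteristic polynomial $s^3+(\alpha+\beta)s^2+\alpha\beta s+2\alpha$ has no positive root. If they belong to $\mathcal L$, their eigenvalues in $E^{cu}$ must form a complex pair with positive real part.

The maximal growth rate of a continuous subadditive cocycle over a compact set is the supremum of its rates over ergodic measures [16]. Hence the inverse of the derivative on $E^{cu}$ has norm at most $e^{(\alpha+o(1))t}$.

Take $T$ large and $m_0=e^{-(\alpha+\beta/2)T}<1$. The time-$T$ map $f_0$ then has a bounded open neighbourhood $\mathcal U$ with $f_0(\overline{\mathcal U})\subset\mathcal U$ and $\mathcal L=\bigcap_nf_0^n(\overline{\mathcal U})$, and on $\mathcal L$

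$$
\|(Df_0|_{E^{cu}})^{-1}\|<\frac1{m_0},\qquad\|Df_0|_{E^{ss}}\|<\frac{m_0}4,\qquad|\det Df_0|_{E^{cu}}|>e^2 . \tag{10}
$$

We call this *property* (10). It is open in the $C^1$ topology. It also survives a constant rescaling of time, with $T$ rescaled accordingly.

**Lemma 3.** *There is a function $H_*$ of the form in Lemma 2 such that, for every $H$ sufficiently $C^1$-close to $H_*$, the equations for the phase differences of (3) have property (10).*

*Proof.* Let $u=\theta_2-\theta_1$, $v=\theta_3-\theta_4$ and $w=\theta_3-\theta_2$. Write $H=H_++H_-$ for the even and odd parts, and put $\tilde H=H_+-H_-$. Then

$$
\begin{aligned}
\tfrac12(\dot u+\dot v)&=H_+(w)-H_-(u)-H_-(v),\\
\tfrac12(\dot u-\dot v)&=H_-(w)-H_-(u)+H_-(v),\\
\dot w&=\tilde H(v)-\tilde H(u)-2H_-(w).
\end{aligned} \tag{11}
$$

Take $k\equiv4\pmod6$, and put $\kappa=k+\frac12$, $u_0=-\pi/3$ and $p=1/\sqrt3$. Then $\sin\kappa u_0=1$ and $\cos\kappa u_0=0$. With constants $\sigma,\mu$ to be chosen below, define $H_*$ by

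$$
\begin{aligned}
H_+(u)&=\sin\kappa u\,\sin\frac u2+\frac1\kappa\cos\kappa u\,\cos\frac u2,\\
H_-(u)&=p\Big(\frac1\kappa-\frac\mu{\kappa^2}\Big)\sin\kappa u\,\cos\frac u2+\frac\sigma\kappa\cos\kappa u\,\sin\frac u2 .
\end{aligned} \tag{12}
$$

This function contains only the harmonics $k$ and $k+1$. Their amplitudes tend to $1/2$ as $k\to\infty$. Direct differentiation gives

$$
\begin{gathered}
H_+(0)-2H_-(u_0)=\frac\mu{\kappa^2},\qquad H_+''(0)=-\frac1{4\kappa},\qquad H_-'(0)=p+O(\kappa^{-1}),\\
H_-'(u_0)=\frac\sigma2+O(\kappa^{-1}),\qquad H_-''(u_0)=-\frac\kappa2+O(1),\\
H_+'(u_0)=-\frac{\sqrt3}4,\qquad H_+''(u_0)=\frac{\kappa^2}2+O(1).
\end{gathered}
$$

For the third derivatives, $H_-'''=O(\kappa^2)$ everywhere and $H_+'''=O(\kappa^2)$ for $|u|\le1/\kappa$. Since $\cos\kappa u_0=0$, we also have $H_+'''=O(\kappa^{5/2})$ for $|u-u_0|=O(\kappa^{-3/2})$.

Introduce scaled variables by

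$$
w=\kappa^{-3/2}x_1,\qquad\frac{u-v}2=\kappa^{-3/2}x_2,\qquad\frac{u+v}2=u_0+\kappa^{-2}x_3 ,
$$

and expand (11) to second order. The cubic remainders contribute $O(\kappa^2\kappa^2\kappa^{-9/2})$ to $\dot x_3$, and at most $O(\kappa^{3/2}\kappa^{5/2}\kappa^{-9/2})$ to $\dot x_1$ and $\dot x_2$. Their first derivatives in the scaled variables obey the same bounds. Up to $O(\kappa^{-1/2})$ in $C^1$ on bounded sets, we obtain

$$
\begin{aligned}
\dot x_1&=-2px_1+\Big(\frac{\sqrt3}2+\sigma-x_3\Big)x_2,\\
\dot x_2&=px_1-\sigma x_2,\\
\dot x_3&=\mu-\sigma x_3+\frac{x_2^2}2 .
\end{aligned} \tag{13}
$$

Put $z=x_3-\mu/\sigma$ and eliminate $x_1$:

$$
\ddot x_2+(\sigma+2p)\dot x_2=(R-pz)x_2,\qquad\dot z=-\sigma z+\frac{x_2^2}2,\qquad R=p\Big(\frac{\sqrt3}2-\sigma-\frac\mu\sigma\Big).
$$

Let $r=2p/(\beta-\alpha)>0$ and $\sigma=\alpha r$, and choose $\mu$ so that $R=r^2$. In the time $rt$, the variables

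$$
X=\sqrt{\frac p{2r^3}}\;x_2,\qquad W=\frac{pz}{r^2}
$$

satisfy exactly (9).

For large $k$, system (11) is therefore an arbitrarily $C^1$-small perturbation of (9), up to an affine change of variables and a rescaling of time. It has property (10). Fix such a $k$. Openness of the property then covers all $H$ near $H_*$. ∎

## VI. The development of hyperchaos

We now prove the theorem. Lemmas 2 and 3 give an open set $\mathcal P$, accumulating at $(0,0)$, and for each of its points an integer $L$ such that (3) with $H=H_L$ has property (10). Fix a point of $\mathcal P$. From here on, $f_0,T,m_0,\mathcal U,\mathcal L$ refer to this system.

*One quartet.* In the coordinates $(u,v,w;\theta_1)$, the time-$T$ map $f$ of (3) acts as $f_0$ on the differences and adds a function of them to $\theta_1$. Extend $E^{cu}$ and $E^{ss}$ continuously to a neighbourhood of $\mathcal L$. Let $E^c$ be the sum of $E^{cu}$ and the $\theta_1$ direction.

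Measure a tangent vector by the maximum of the norms of its three components, giving the $\theta_1$ component a small fixed weight. Replace $\mathcal U$ by $f_0^n(\mathcal U)$ with $n$ large. Both operations make the off-diagonal blocks of $Df$ small. On $\overline{\mathcal U}\times S^1$, the derivative $Df$ is then within $m_0/20$ of a block-diagonal map $P\oplus Q$ with respect to $E^c\oplus E^{ss}$, where

$$
\|P^{-1}\|\le1/m_0,\qquad\|Q\|\le m_0/4,\qquad|\det P|\ge e^2 .
$$

*The whole chain.* Put $\tau=T/\varepsilon$ and $F=\Phi_\tau$. In the variables of Lemma 1, let

$$
\mathcal V=(\mathcal U\times S^1)^M\times\{|\eta|<1\}.
$$

By (5), for small $K$ the ball $|\eta|\le1$ is forward invariant, and $|\eta(\tau)|=O(K)$. The upper right derivatives of the norms of a tangent vector satisfy

$$
\frac{d}{dt}|\delta\vartheta|\le C\varepsilon\,(|\delta\vartheta|+|\delta\eta|),\qquad
\frac{d}{dt}|\delta\eta|\le-d_0|\delta\eta|+CK\,(|\delta\vartheta|+|\delta\eta|).
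$$

For small $K$, the larger of the two norms grows at most like $e^{2C\varepsilon t}$. A unit vector thus stays bounded on $[0,\tau]$, and $|\delta\eta(\tau)|=O(K)$.

The field $h$ is invariant under shifts along $\mathbf 1$. Apply Gronwall's inequality to $\vartheta-\Omega t\mathbf 1$ and to its variation, in the time $\varepsilon t$. It shows that $F$ is $O(K)$-close in $C^1$, uniformly in $N$, to

$$
(\vartheta,\eta)\mapsto\big((f\times\dots\times f)(\vartheta)+\Omega\tau\mathbf 1,\ 0\big).
$$

Consequently there is $K_0>0$, independent of $N$ and of the layout, such that two statements hold for $0<K<K_0$.

First, $F(\overline{\mathcal V})\subset\mathcal V$. The set $\mathcal A=\bigcap_nF^n(\overline{\mathcal V})$ is the maximal $F$-invariant set in $\mathcal V$. It is invariant under the flow, since for small $|t|$ the set $\Phi_t(\mathcal A)$ is also $F$-invariant and lies in $\mathcal V$. So $\mathcal A$ is an attracting set. By Lemma 1, it has the stated pattern of rotating and nearly resting elements.

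Second, let $\mathbf E^c$ be the sum of the $M$ spaces $E^c$, so that $\dim\mathbf E^c=3M$. Let $\mathbf E^s$ be the sum of the $M$ spaces $E^{ss}$ and all the $\eta$ directions. With respect to this splitting, on $\overline{\mathcal V}$,

$$
\begin{gathered}
DF=\mathbf P\oplus\mathbf Q+\mathbf R,\\
\|\mathbf P^{-1}\|\le\frac1{m_0},\qquad\|\mathbf Q\|\le\frac{m_0}4,\qquad\|\mathbf R\|\le\frac{m_0}{10},\qquad|\det\mathbf P|\ge e^{2M}.
\end{gathered} \tag{14}
$$

Also $\|DF\|\le C_0$, where $C_0\ge e$ does not depend on $N$ or $K$.

*Expansion of volumes.* For a vector in the cone $|v_s|\le|v_c|$, the bounds (14) show that its image satisfies

$$
|v_c'|\ge0.9\,m_0|v_c|,\qquad|v_s'|\le0.35\,m_0|v_c| .
$$

The cone is thus mapped strictly into itself. A vector whose image is outside the cone grows by a factor of at most $0.35\,m_0$. By the cone criterion [17], $\mathcal A$ has a dominated splitting whose dominating bundle $\mathbf E^{cu}$ has dimension $3M$ and lies in the cone.

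Consider any $3M$-dimensional subspace in the cone, and identify it and its image with $\mathbf E^c$ by projection. Then $DF$ acts on it as $\mathbf P+\mathbf R'$ with $\|\mathbf R'\|\le m_0/10$. Every eigenvalue of $\mathbf P^{-1}\mathbf R'$ has modulus at most $0.1$, so

$$
|\det(\mathbf P+\mathbf R')|\ge e^{2M}\,0.9^{3M}\ge e^M . \tag{15}
$$

This estimate uses only the operator norm of the perturbation, which is why $K_0$ need not decrease with $N$.

*Lyapunov exponents.* For fixed $N$ and $K$, our norms and volumes are uniformly equivalent to the Euclidean ones on $\overline{\mathcal V}$. Iterating (15), at every point of $\mathcal V$ we get

$$
\sum_{i=1}^{3M}\ln s_i(DF^n)\ge nM-C',\qquad\ln s_1(DF^n)\le n\ln C_0+C',
$$

where $C'$ does not depend on $n$. Put $c=1/(2\ln C_0)$ and $j=\lceil cM\rceil$. Then $(j-1)\ln C_0\le M/2$, and

$$
(3M-j+1)\ln s_j(DF^n)\ge\frac{nM}2-jC' .
$$

Hence $\liminf_n n^{-1}\ln s_j(DF^n)\ge1/6$. A finite transient, or a time shift shorter than $\tau$, changes singular values by bounded factors. Dividing by $\tau$ proves (i).

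*Entropy.* We use Theorem F of Crovisier, Yang and Zhang [18], which extends [19]. Let a compact invariant set of a $C^1$ diffeomorphism $F$ have a dominated splitting with dominating bundle $\mathbf E^{cu}$. The theorem states that, for Lebesgue almost every point whose $\omega$-limit set lies in this set, each limit measure $\mu'$ satisfies

$$
h_{\mu'}(F)\ge\int\ln|\det DF|_{\mathbf E^{cu}}|\,d\mu' .
$$

To apply it on a compact manifold, cut off the vector field of (1) at large velocities. By (15), the integral is at least $M$.

Every limit measure of the flow has the form $\tau^{-1}\int_0^\tau(\Phi_t)_*\mu'\,dt$, where $\mu'$ is a limit measure of $F$. All the measures $(\Phi_t)_*\mu'$ have the same entropy for $F$, and so does their average. The entropy per unit time is therefore at least $M/\tau$. This proves (ii).

The argument has used the equations of the chain only through (5). By the last assertion of Lemma 1, it also proves (iii). ∎

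## VII. Conclusion

The chain of identical pendulums with constant torque has attracting sets on which every orbit is hyperchaotic. The number of positive exponents and the entropy grow linearly with the length of the chain, at fixed damping, torque and coupling. Compared with the numerical picture of [1], these regimes have three further properties:

a) they exist for all $0<K<K_0$, with no lower threshold and no periodic windows;

b) they exist for every sufficiently large $N$, regardless of its parity;

c) they tolerate a mismatch of the elements that does not shrink with $N$, and exponentially many of them coexist.

The theorem concerns weak damping, small torque and sparsely placed rotators. It does not establish the particular attractors computed in [1] at $\lambda=0.9$, $\gamma=0.97$. We have not estimated $L$, $c$ or $K_0$, and we do not claim that $\mathcal A$ is transitive. Whether robust hyperchaos occurs when all the pendulums rotate remains open.
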